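\documentclass{llncs}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\newcommand{\PG}{\mathcal{G}}

\begin{document}
\title{Straight-line Re-embedding of 1-Plane Graphs:\\ A Correction and a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Hong and Nagamochi stated that a 1-plane graph, after a standard augmentation, can be redrawn with straight lines and the same crossing pairs exactly when it has no ``forbidden cycle pair'' [arXiv:1608.07662, Theorem~1]. This statement is false: the cube with both diagonals in every face is a counterexample.

We give a corrected characterization for the same class of instances, with a short proof and a linear-time algorithm. We also recover the valid parts of the original theorem, and identify the local configuration that it overlooks.
\end{abstract}

\section{Introduction}

By F\'ary's theorem~\cite{Fary}, the edges of a plane graph can always be straightened. This fails for \emph{1-plane graphs}, in which each edge may be crossed once. Such a graph on $n$ vertices can have $4n-8$ edges~\cite{PT}, while a straight-line one has at most $4n-9$~\cite{Didimo}. Thomassen~\cite{Thomassen} showed that only two patterns, the B- and W-configurations, prevent a 1-plane embedding from being \emph{straight-line drawable} (SLD). Hong et al.~\cite{HELP} gave algorithms that test this condition and produce the drawing.

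Hong and Nagamochi~\cite{HN} allowed the embedding to change, provided that the same pairs of edges cross. The new embedding is then called \emph{cross-preserving}.

\medskip\noindent
{\bf Straight-line Re-embedding}\\
{\bf Input:} A simple graph $G=(V,E)$ with a 1-plane embedding $\gamma$.\\
{\bf Output:} An SLD cross-preserving embedding, or a certificate that none exists.
\medskip

The problem reduces to \emph{circular} instances, defined in Section~\ref{sec:main}. The main theorem of~\cite{HN} asserts that a circular instance has a solution if and only if it has no \emph{forbidden cycle pair}, and that one or the other can be found in linear time.

\emph{That theorem cannot be proved as stated, because some instances have neither} (Proposition~\ref{pr:cube}).\footnote{All references to~\cite{HN} concern the arXiv text. We have not seen the accompanying technical report or any journal version.} We prove the following in its place.
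\begin{itemize}
\item Theorem~\ref{th:main} characterizes the solvable circular instances and solves the problem in linear time, with no additional hypothesis.
\item Theorem~\ref{th:pairs} shows that a forbidden cycle pair rules out a solution, and that such a pair can be found in linear time if there is one. It also shows that the original statement holds unless some vertex is completely surrounded by hard cycles passing through it.
\end{itemize}

The proof of Theorem~\ref{th:main} rests on one notion, that of a \emph{free edge}. A vertex can be brought to the outer face of its block in an SLD embedding exactly when it has a free edge. Necessity follows from two disjoint paths, and sufficiency from one flipping rule. Unlike~\cite{HN}, we need no inclusion forests, no classification into candidate, B-, W- and soft cycles, and no repeated removal of leaf blocks.

Circular instances, hard cycles, the plan of choosing an outer face and then flipping, and the use of parities to perform many flips all come from~\cite{HN}. The order that our flips produce is the pattern $L^*[M]R^*$ of Firbas~\cite[Lemma~3]{Firbas}. Gluing blocks with a prescribed outer vertex also appears in~\cite{Cabello,Firbas,HN}. Beyond textbook facts, we use only Thomassen's theorem and the triangle-listing algorithm of Chiba and Nishizeki~\cite{CN}.

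\section{Plane Embeddings, Counting and Flipping}\label{sec:plane}

In this section $B$ is a biconnected simple plane graph with $n$ vertices. The two \emph{sides} of a cycle are open regions of the sphere, so they do not depend on the outer face. An edge or path \emph{runs in} a region if it lies there except possibly for its ends.

\subsection{Counting Faces on the Sides of Cycles}

We use a known device for measuring the inside of a cycle; see, e.g.,~\cite{PP}.

\begin{lemma}\label{le:count}
Let $\varphi$ be a face, and let $\mathcal D$ consist of the left sides of $O(n)$ given directed cycles of length at most four. In $O(n)$ time we can find
\begin{enumerate}
\item[\rm (i)] for each $D\in\mathcal D$, its number $|D|$ of faces and whether it contains $\varphi$; and
\item[\rm (ii)] for each face, the number of members of $\mathcal D$ containing it.
\end{enumerate}
\end{lemma}
\begin{proof}
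Let each of the $t$ faces send one unit of flow to $\varphi$ along a spanning tree of the dual. The net flow out of $D$ is a sum of at most four terms. It equals $|D|-t<0$ if $D$ contains $\varphi$, and $|D|>0$ otherwise. This gives (i), and (ii) for $\varphi$. When we step across a directed edge from right to left, the count in (ii) changes by the number of cycles using that edge minus the number using its reverse. A search of the dual gives all counts. \qed
\end{proof}

\subsection{Flipping Pieces}\label{sec:pieces}

Let $K$ be a component of $B-\{u,v\}$. The edges with an end in $K$ form a \emph{piece}, with \emph{junctions} $u,v$ and \emph{inner vertices} $V(K)$.

Draw a curve from $u$ to $v$ through each \emph{common face}, that is, each face incident with both. Each resulting region holds exactly one piece, or just the edge $uv$. Indeed, every piece has an edge at $u$, and no piece crosses a curve. Moreover, if the face between two consecutive edges at $u$ misses $v$, then the rest of its boundary joins their other ends in $B-\{u,v\}$.

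Fix an edge $e$ of the outer face, and regard the point at infinity as lying right next to $e$. A piece that omits $e$ then lies in a bounded disc between two of the curves. To \emph{flip} the piece is to reflect this disc, fixing $u$ and $v$~\cite{Whitney}. A flip reverses the rotation at each inner vertex, and the interval that the piece occupies in the rotation at each junction. It leaves $e$ on the outer face.

\begin{lemma}\label{le:flip}
Suppose that $O(n)$ pieces omit $e$, are pairwise nested or disjoint, and are given by their intervals at their junctions. Then all of them can be flipped in $O(n)$ total time.
\end{lemma}
\begin{proof}
Write the rotation at each vertex $x$ as a word with a pair of brackets around each given interval, starting with a longest interval if there is one. Let $d_x(a)$ be the bracket depth of the edge $a$. Let $p(x)$ count the given pieces having $x$ as an inner vertex. For $a=xy$ we have
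\[ p(x)+d_x(a)=p(y)+d_y(a), \]
since both sides count the given pieces containing $a$. As $p=0$ at the ends of $e$, a graph search finds $p$. To obtain the new rotation at $x$, print its word recursively, reading the items at depth $j$ backwards exactly when $p(x)+j$ is odd. \qed
\end{proof}

\section{Hard Cycles and Forbidden Configurations}\label{sec:main}

As in~\cite{HN}, two crossing edges have four distinct ends. The \emph{planarization} $\PG$ is the simple plane graph obtained by making each crossing a vertex. The instance is \emph{circular} if, for each crossing $c$ of edges $u_1u_3$ and $u_2u_4$, there is a crossing-free cycle
\[ Q_c=(u_1,w_1,u_2,w_2,u_3,w_3,u_4,w_4) \]
whose vertices $w_i$ have degree two. From now on $(G,\gamma)$ is circular, and we ignore isolated vertices.

A crossing $c$ lies in a single block of $\PG$, together with $Q_c$. Hence all cut-vertices belong to $V$. A block is \emph{trivial} if it is a single edge. For a nontrivial block $B$, let $B_0$ be obtained by deleting its crossing vertices. Then \emph{$B_0$ is biconnected}: for $x\in V(B_0)$, a walk in $B-x$ can bypass each crossing $c$ along $Q_c-x$.

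\subsection{Links, Lenses and Hard Cycles}

For distinct $u,v\in V$, a \emph{$u,v$-link} is a crossing-free edge $uv$ or a path $(u,c,v)$ through a crossing $c$. A link is \emph{straight} if it represents the edge $uv$ of $G$, and \emph{bent} otherwise. Each pair has at most one straight link. The ends of a bent link $(u,c,v)$ are consecutive around $c$ in every cross-preserving embedding. So the other two edges at $c$ leave on the same side of the link, and we say that the link \emph{points} to that side.

A \emph{lens} is a cycle formed by two $u,v$-links, and $u,v$ are its \emph{junctions}. At least one of its links is bent. A lens is \emph{bad} if all its bent links point into its bounded side. A bad lens with one bent link is a B-configuration, and one with two is a W-configuration. Thomassen's theorem~\cite{Thomassen} therefore reads:
\begin{quote}
\emph{A 1-plane embedding is SLD if and only if it has no bad lens.}
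\end{quote}
No lens passes through a vertex $w_i$ of $Q_c$. Thus any instance can be made circular, without changing the answer, by drawing a new cycle $Q_c$ closely around the edges at each crossing $c$.

A lens $(u,c,v,s)$ with two crossings $c,s$ is a \emph{hard cycle} if it has a side in which some $c,s$-path runs but no $u,v$-link does. Its bent links point into that side, so the side is unique. We call it the \emph{core}, and the other side the \emph{pocket}; see Fig.~\ref{fi:hard}. The posi-cycles and nega-cycles of~\cite{HN} are the hard cycles with bounded and unbounded core, respectively.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9]
\fill[gray!25] (0,1)--(-1,0)--(0,-1)--(1,0)--cycle;
\draw (-2,-1) rectangle (2,1);
\draw (0,1)--(0,-1);
\draw (0,1)--(-0.4,0)--(0,-1)--(0.4,0)--cycle;
\draw[thick] (0,1)--(-2,-1) (0,-1)--(-2,1) (0,1)--(2,-1) (0,-1)--(2,1);
\draw[dashed] (-2,1) .. controls (-1.5,2) and (1.5,2) .. (2,1);
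\foreach \x/\y in {0/1,0/-1,-2/1,-2/-1,2/1,2/-1,-0.4/0,0.4/0}
  \draw[fill=white] (\x,\y) circle (2pt);
\node[above] at (0,1) {$u$}; \node[below] at (0,-1) {$v$};
\node[left] at (-1.05,0) {$c$}; \node[right] at (1.05,0) {$s$};
\end{tikzpicture}
\caption{A hard cycle $(u,c,v,s)$ with its pocket shaded. The dashed curve completes a $c,s$-path in the core. Of $Q_c$ and $Q_s$, only the parts in the pocket are shown.}
\label{fi:hard}
\end{figure}

\subsection{Forbidden Cycle Pairs Do Not Suffice}

In these terms, a \emph{forbidden cycle pair} of~\cite{HN} consists of hard cycles $(u,c,v,s)$ and $(u',c',v',s')$ such that
\begin{enumerate}
\item[(P1)] their cores are disjoint; and
\item[(P2)] there are a $u,u'$-path $P_1$ and a $v,v'$-path $P_2$ whose inner vertices lie in both pockets.
\end{enumerate}
Condition (P1) combines the two cases of~\cite{HN}: two posi-cycles without a common inner face, and a posi-cycle enclosed by a nega-cycle. The paths may meet or be single vertices. Shared junctions get matching names, so $u\ne v'$ and $v\ne u'$.\footnote{The notation of~\cite{HN}, read literally, would also let $P_2$ pass through $u$. The discussion of Fig.~2 there shows that this is not intended. Proposition~\ref{pr:cube} uses only (P1), so it holds under either reading.}

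\begin{proposition}\label{pr:cube}
Some circular instance has neither a forbidden cycle pair nor an SLD cross-preserving embedding.
\end{proposition}
\begin{proof}
Draw the cube on the sphere. In each of its six faces add the two diagonals, crossing at $c$, and a cycle $Q_c$. Choose any outer face.

Two crossings have two common neighbors only if their cube faces share an edge $uv$. So there are twelve lenses of length four, one for each cube edge, as in Fig.~\ref{fi:hard}. The side containing $uv$ is not a core, and these twelve sides are pairwise disjoint. Any two cores therefore overlap, and (P1) never holds.

Suppose there is a straight-line drawing with the same crossing pairs. The cube is 3-connected and its edges are uncrossed, so its drawing has the usual six faces. Opposite vertices of its outer face share no other face. Hence both diagonals of that face run outside its boundary quadrilateral. But two crossing segments lie inside the convex quadrilateral formed by their ends, a contradiction. \qed
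\end{proof}

As an independent check, the cube with its diagonals has $8$ vertices and $24>4\cdot8-9$ edges, so it has no straight-line 1-planar drawing at all~\cite{Didimo}. The step of~\cite{HN} that fails is Lemma~6. The example has one posi-cycle, and its interior is tiled by eleven nega-cycles, leaving no admissible face.

\subsection{Free Edges and Obstructions}

A crossing-free edge of a block $B$ is \emph{free} if it runs in the pocket of no hard cycle of $B$. A vertex $z\in V$ of $B$ is \emph{buried in $B$} if no free edge of $B$ is incident with it. These notions always refer to the input embedding $\gamma$.

For distinct blocks $B,B'$ of one component, the \emph{gate} $g(B,B')$ is the vertex of $B$ nearest to $B'$. If $R$ is any block of that component, then
\begin{equation}\label{eq:gate}
\text{one of $B,B'$, say $B$, satisfies $B\ne R$ and $g(B,B')=g(B,R)$.}
\end{equation}
To see this, root the block tree at $R$ and take one of the two that is not an ancestor of the other.

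An \emph{obstruction} is
\begin{enumerate}
\item[(O1)] a block without a free edge; or
\item[(O2)] two blocks $B,B'$ with $g(B,B')$ buried in $B$ and $g(B',B)$ buried in $B'$.
\end{enumerate}

\begin{theorem}\label{th:main}
A circular instance has an SLD cross-preserving embedding if and only if it has no obstruction. Such an embedding or an obstruction can be found in linear time.
\end{theorem}

\noindent{\bf Proof of necessity.} We first treat one block.

\begin{lemma}\label{le:necessary}
If $z\in V$ is on the outer face of an SLD cross-preserving embedding $\gamma'$ of a block $B$, then $z$ is not buried in $B$.
\end{lemma}
\begin{proof}
This is clear if $B$ is trivial. Otherwise we may assume that a crossing-free edge $e$ at $z$ is on the outer face of $\gamma'$. For if the outer boundary contains $(z,c,y)$ with $c$ a crossing, we can redraw the path $(z,w_i,y)$ of $Q_c$ alongside it in the outer face. This changes no lens.

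Suppose that, in $\gamma$, the edge $e$ runs in the pocket of a hard cycle $C=(u,c,v,s)$ of $B$. Since $B_0$ is biconnected, it has a $u,v$-path $S$ through $e$. This path meets $C$ only at its ends, so it runs in the pocket. It is therefore disjoint from a $c,s$-path $P$ running in the core.

The ends of $P$ and $S$ alternate on $C$, so these paths run on opposite sides of $C$ in $\gamma'$ too. The bent links of $C$ point to the side of $P$. As $C$ is not bad in $\gamma'$, that side is unbounded. Then $e$ runs in the bounded side, although it is on the outer face. This contradiction shows that $e$ is free. \qed
\end{proof}

Now take an SLD cross-preserving embedding of a component. Each block has a vertex of $V$ on its own outer face, so Lemma~\ref{le:necessary} excludes (O1). Let $R$ be a block with an edge on the outer face of the component. For every other block $B$, the gate $g(B,R)$ is on the outer face of $B$, and so is not buried in $B$. By~\eqref{eq:gate}, this excludes (O2).

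\medskip\noindent{\bf Proof of sufficiency.} The next two sections give a linear-time algorithm that returns an obstruction or an SLD cross-preserving embedding.

\section{Biconnected Case}

In this section $B$ is a nontrivial block with $n$ vertices. It has $O(n)$ links, since each crossing lies on six.

\begin{lemma}\label{le:lists}
The following can be computed in $O(n)$ total time:
\begin{enumerate}
\item[\rm (i)] for each ordered pair $(u,v)$ joined by a link, the cyclic list of its links and common faces, in their order around $u$; and
\item[\rm (ii)] the hard cycles of $B$ with their pockets, and the free edges of $B$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Form a graph on the vertices of $B_0$ and the faces of $B$. Join each vertex to its incident faces and to the vertices with which it has a link. This graph is a union of four planar graphs: one for the incidences, two for the edges of $G$, and one for the bent links, drawn along the cycles $Q_c$. So it has $O(n)$ edges and arboricity at most $12$.

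All triangles of a connected graph with $m$ edges and arboricity $a$ can be listed in $O(am)$ time~\cite{CN}. Here the triangles containing a face give all common faces of linked pairs. Radix-sort the links and common faces by $u$, $v$ and their position around $u$.

(ii) Consider the region between two consecutive $u,v$-links. If it contains a common face, then no path in it joins crossings of the two links. If it contains none, then both links have crossings, and the boundaries of its faces at $u$ join these crossings while avoiding $u$ and $v$. So the cores are exactly the regions between two distinct links that are adjacent in a list. Finally, a crossing-free edge is free exactly when its incident faces lie in no pocket, which Lemma~\ref{le:count}(ii) decides. \qed
\end{proof}

\subsection{Eliminating Bad Lenses}

\begin{lemma}\label{le:sufficient}
Given a free edge $e$ of $B$, we can construct in $O(n)$ time an SLD cross-preserving embedding of $B$ with $e$ on the outer face.
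\end{lemma}
\begin{proof}
Make a face incident with $e$ the outer face. Since $e$ runs in every core, all cores are now unbounded.

\smallskip\noindent\emph{The rule.}
For each pair $\{u,v\}$ with $k\ge2$ links, number the links $L_1,\dots,L_k$ in order, with the unbounded region between $L_k$ and $L_1$. Choose a \emph{pivot} $L_m$: the straight link if there is one, and any link otherwise. Call another link $L_i$ \emph{wrong} if it points towards the pivot, that is, towards $L_{i+1}$ if $i<m$ and towards $L_{i-1}$ if $i>m$.

If no link is wrong, then no lens is bad. Indeed, a lens $L_i\cup L_j$ with $i<j$ has $i<m$ or $j>m$, and then $L_i$ or $L_j$, respectively, is bent and points outwards.

Let $L=(u,c,v)$ be wrong. It points into a bounded region $D$ between $L$ and a neighboring link $L'$. No path running in $D$ joins $c$ to a crossing of $L'$, for otherwise $D$ would be a bounded core. Hence the component $K$ of $B-\{u,v\}$ containing $c$ lies in $D\cup\{c\}$. Its piece $H_L$ therefore contains neither $e$ nor another $u,v$-link. \emph{We flip $H_L$ for every wrong link $L$.}

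\smallskip\noindent\emph{Correctness.}
Each flip keeps or reverses the rotation at each crossing, so it is cross-preserving. Flipping $H_L$ keeps the order of the $u,v$-links and turns only $L$ around. Consider any other pair $\{x,y\}$.
\begin{itemize}
\item If $x$ or $y$ is in $K$, then all $x,y$-links and all edges at their crossings belong to $H_L$. They are reflected together.
\item Otherwise one of $x,y$ is outside $V(K)\cup\{u,v\}$, and so has no neighbor in $K$. Then the $x,y$-links and the edges at their crossings are untouched.
\end{itemize}
In either case the same $x,y$-links point towards their pivot as before. Thus each flip corrects one wrong link and changes the status of no other. At the end no lens is bad, and $e$ is still on the outer face.

\smallskip\noindent\emph{Running time.}
Lemmas~\ref{le:lists}(i) and~\ref{le:count}(i) give the numbering of the links, and the rotations at the crossings show which are wrong. The intervals of $H_L$ at $u$ and $v$ are delimited by the common faces next to $L$ in the lists.

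To apply Lemma~\ref{le:flip}, we check that two of our pieces $H,H'$, with components $K,K'$, are nested or disjoint. If $K$ contains a junction of $H'$, then the disc of $H$ contains all links between the junctions of $H'$. It also contains the bounded regions between these links, so $H'\subseteq H$. The symmetric case is the same. If neither component contains a junction of the other piece, then a common edge forces $K$ and $K'$ to meet. By connectivity each then contains the other, and $H=H'$. \qed
\end{proof}

\section{One-connected Case}

Components can be drawn side by side, so assume that $\PG$ is connected. The next lemma is a form of the Helly property for subtrees.

\begin{lemma}\label{le:root}
Suppose each block marks some of its own vertices. Exactly one of the following exists, and it can be found in linear time:
\begin{enumerate}
\item[\rm (a)] two blocks $B,B'$ such that $B$ marks $g(B,B')$ and $B'$ marks $g(B',B)$;
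\item[\rm (b)] a block $R$ such that no block $B\ne R$ marks $g(B,R)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By~\eqref{eq:gate}, the two outcomes exclude each other. Root the block tree at any block. If the root fails (b), let $B$ be a deepest block that marks its parent cut-vertex. If $B$ also fails (b), then some $B'$ marks $g(B',B)$. By the choice of $B$, this $B'$ is not a descendant of $B$. So $g(B,B')$ is the parent of $B$, and (a) holds. Two searches of the tree suffice. \qed
\end{proof}

The algorithm for Theorem~\ref{th:main} has three steps.
\begin{enumerate}
\item Compute the blocks and their free edges by Lemma~\ref{le:lists}. If some block has none, return (O1).
\item Let each block mark its buried vertices, and apply Lemma~\ref{le:root}. In case (a), return (O2).
\item Otherwise choose any free edge of $R$, and in each other block $B$ a free edge at $g(B,R)$. Embed each nontrivial block by Lemma~\ref{le:sufficient}. Starting from $R$ and moving down the block tree, insert each block $B$ into a face at $g(B,R)$.
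\end{enumerate}
The insertion is possible because $g(B,R)$ is on the outer face of $B$. Every lens lies within one block and keeps its bounded side, so no lens is bad. The result is SLD by Thomassen's theorem. The sizes of the blocks have a linear sum, so the total time is linear. This completes the proof of Theorem~\ref{th:main}. \qed

\section{Recovering Forbidden Cycle Pairs}

This section only serves to compare Theorem~\ref{th:main} with the original statement.

A vertex of $V$ that belongs to $B$ and lies in a pocket of $B$ is buried in $B$. Call $z$ a \emph{hub} if it is buried in some block $B$ but lies in no pocket of $B$. Each crossing-free edge of $B$ at $z$ then runs in the pocket of a hard cycle with junction $z$. The eight cube vertices in Proposition~\ref{pr:cube} are hubs.

\begin{theorem}\label{th:pairs}
For a circular instance, the following hold.
\begin{enumerate}
\item[\rm (i)] If there is a forbidden cycle pair, then there is an obstruction.
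\item[\rm (ii)] If there is an obstruction but no hub, then there is a forbidden cycle pair.
\item[\rm (iii)] In linear time we can find a forbidden cycle pair or report that none exists.
\end{enumerate}
In particular, Theorem~1 of~\cite{HN} holds for all instances without hubs.
\end{theorem}

\begin{lemma}\label{le:dictionary}
Let $C,C'$ be hard cycles in blocks $B,B'$ of one component. If $B=B'$, they form a forbidden cycle pair exactly when their cores are disjoint. If $B\ne B'$, they do so exactly when $z=g(B,B')$ is in the pocket of $C$ and $z'=g(B',B)$ is in the pocket of $C'$.
\end{lemma}
\begin{proof}
If the cores are disjoint, then a vertex on just one of the cycles lies in the pocket of the other. We use this twice.

Let $B=B'$, with disjoint cores. By Menger's theorem, $B_0$ has two disjoint paths from $\{u,v\}$ to $\{u',v'\}$. Name them and their ends as in (P2). If $P_1$ is not a single vertex, then $P_1-u$ avoids $C$ and contains $u'$, so it lies in the pocket of $C$. By symmetry, (P2) holds. The converse is (P1).

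Let $B\ne B'$. In a forbidden pair, both paths pass through $z$. Since $P_1$ avoids $v$ and $P_2$ avoids $u$, the vertex $z$ is not on $C$. It is either $u'$ or an inner vertex of $P_1$, so it lies in the pocket of $C$. The same argument applies to $z'$.

Conversely, suppose that the gates lie in the pockets. Take a $u,z$-path in $B_0-v$, a $v,z$-path in $B_0-u$, and the corresponding paths in $B'_0$. Join them by a shortest $z,z'$-path to obtain $P_1$ and $P_2$. Then $(P_1-u)\cup(P_2-v)\cup C'$ is connected, avoids $C$ and contains $z$, so it lies in the pocket of $C$. With the symmetric statement, this gives (P2). The closed core of $C$ is connected, misses $C'$ and contains $C$. It therefore lies in the pocket of $C'$, which gives (P1). \qed
\end{proof}

\begin{lemma}\label{le:minimal}
Let $C$ be a hard cycle of $B$ whose core has the fewest faces of $B$, and let $C'$ be another hard cycle of $B$. Then $C$ lies in the closed core of $C'$, or their cores are disjoint.
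\end{lemma}
\begin{proof}
We first show that $C=(u,c,v,s)$ lies in the closure of one side of $C'$. If the cycles have the same junctions, this holds because no $u,v$-link runs in the core of $C'$. Otherwise some junction of $C$, say $u$, lies in a side $D$ of $C'$. Its neighbors $c,s$ lie in $\overline D$. So does $v$, because a bent link of $C$ provides a path $(u,w_i,v)$ with $w_i$ not on $C'$. No chord of $C'$ joins a crossing to a vertex of $V$, so the edges of $C$ lie in $\overline D$ too.

If $C$ lies in the closed pocket of $C'$, then the core of $C'$ misses $C$, and so lies in one side of $C$. By minimality and $C'\ne C$, that side is the pocket. \qed
\end{proof}

\noindent\emph{Proof of Theorem~\ref{th:pairs}.}
(i) If two hard cycles of one block have disjoint cores, then every crossing-free edge of that block runs in one of their pockets. This is (O1). A forbidden pair in different blocks gives (O2) by Lemma~\ref{le:dictionary}.

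(ii) Without hubs, every buried vertex lies in a pocket of the block concerned. So (O2) gives a forbidden pair by Lemma~\ref{le:dictionary}. In case (O1), the block has a hard cycle; choose $C$ as in Lemma~\ref{le:minimal}. A junction of $C$ is buried, and hence lies in the pocket of another hard cycle $C'$ of the block. Lemmas~\ref{le:minimal} and~\ref{le:dictionary} show that $C,C'$ form a forbidden pair.

(iii) In each block with a hard cycle, find $C$ as in Lemma~\ref{le:minimal}, using Lemma~\ref{le:count}(i). If two other hard cycles $C_1,C_2$ of the block have disjoint cores, then their closed cores meet only within $C_1$, and cannot both contain $C$. So by Lemma~\ref{le:minimal}, if the block has a forbidden pair, it has one involving $C$.

Fix a face $\varphi$ in the core of $C$. A hard cycle $C'$ has its core disjoint from that of $C$ exactly when its pocket contains $\varphi$ and none of its edges runs in the core of $C$. Lemma~\ref{le:count} tests this for all $C'$ in linear time.

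For pairs in different blocks, let each block mark its cut-vertices that lie in one of its pockets. To compute the marks, fix a face $f_z$ of the block at each such candidate $z$, and count the pockets containing $f_z$ by Lemma~\ref{le:count}(ii). Subtract those with junction $z$; each of these is an interval around $z$ and is tested in constant time. What remains is the number of pockets containing $z$.

By Lemma~\ref{le:dictionary}, a forbidden pair in different blocks exists exactly in case (a) of Lemma~\ref{le:root}. At each of the two gates $z$, Lemma~\ref{le:count}(i) then finds a hard cycle that avoids $z$ and has $f_z$ in its pocket. In both cases, the paths of Lemma~\ref{le:dictionary} take a constant number of graph searches. \qed

\begin{remark}
Adding only (O1) to the forbidden cycle pairs would not repair the original theorem. In the instance of Proposition~\ref{pr:cube}, leave one cube face empty, and glue two copies at a cube vertex $z$ not on that face. Both blocks have free edges, and by Lemma~\ref{le:dictionary} there is no forbidden cycle pair. Yet $z$ is buried in both blocks, so (O2) holds.
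\end{remark}

\end{document}
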